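\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\algtext*{EndIf}\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gauge}[2]{\lVert #1\rVert_{(#2)}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\HHdim}{HHdim}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\supply}{supply}

\title{Universal Streaming of Hierarchical Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
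\maketitle

\begin{abstract}
Which norms of a frequency vector can be approximated in small space, and can one summary serve many of them? Both questions have been answered for symmetric norms. We address them, in insertion-only streams, for norms built from symmetric norms by nesting.

Our main result determines the space complexity of every norm computed by a read-once formula of constant depth, with arbitrary symmetric norms as gates and polynomially bounded weights on the inputs. Up to $\poly(\epsilon^{-1}\log n)$ factors, the complexity of $(1\pm\epsilon)$-approximation is a geometric parameter that we call the heavy-hitter dimension of the norm.

For cascades $Y_1(Y_2(\cdots Y_d))$ of symmetric norms, this complexity is the product of the complexities of the layers, a rule that fails when deletions are allowed. Moreover, one sketch of size $\wt O_\epsilon(s)$ approximates every cascade that has an $s$-bit algorithm of its own. This answers Nelson's universal sketching question for cascades. The sketch also answers subset queries with additive error, and it gives a polylogarithmic approximation, in near-optimal space, to every norm invariant under the symmetries of a constant-depth tree.

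The main tool is a nonlinear algorithm that finds the heavy rows of a matrix, using an estimator for the row norm as a black box.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a sequence of updates to a vector $v\in\RR^n$ once and keeps only a short summary. Approximating a norm of $v$ is among the oldest problems in this model~\cite{AMS99,IW05}, and two general questions have guided its study. The first asks which property of a norm determines the space it requires. The second, posed by Nelson~\cite{Nelson}, asks for \emph{universal} summaries, from which any member of a large family of functions can be estimated after the stream ends.

B{\l}asiok, Braverman, Chestnut, Krauthgamer and Yang~\cite{BBCKY17} answered both questions for \emph{symmetric} norms, those invariant under permutations and sign changes of the coordinates. They also asked for a generic method beyond that class. Braverman, Krauthgamer and Yang~\cite{BKY22} gave up symmetry by restricting a norm to subsets of the coordinates. They showed that in insertion-only streams the complexity of subset-$\ell_0$ and subset-$\ell_1$ is governed by the \emph{heavy-hitter dimension} of the set system, and that this characterization breaks down under deletions.

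We study another basic source of asymmetry, namely hierarchy. Packets belong to flows, flows to hosts, and hosts to subnets, and a statistic may aggregate differently at each level. We model such a statistic by a \emph{formula}: a tree whose leaves are weighted coordinates of $v$ and whose internal nodes apply symmetric norms to the values of their children. Different nodes may use different norms. If the tree is $[n_1]\times\dots\times[n_d]$, the weights are equal, and each level uses one norm, we get a \emph{cascade} $Y_1(Y_2(\cdots Y_d))$. The mixed norms $\ell_p(\ell_q)$ of Cormode and Muthukrishnan~\cite{CM05} are the simplest examples.

Our main result is a characterization for all formulas of constant depth. Suppose that $M$ disjointly supported vectors each have norm at least a $1/t$ fraction of the norm of their sum. Any one of them then becomes a heavy hitter when multiplied by $t$. We let $\HHdim(N)$ be the supremum of $M/t^2$ over such configurations (Definition~\ref{def:hh}). The notation $\wt O(\cdot)$ hides a factor $\poly(\log n)$, and $\wt O_\epsilon(\cdot)$ hides $\poly(\epsilon^{-1}\log n)$. The degrees of these polynomials depend on the depth.

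\begin{theorem}[Informal Statement of Theorems~\ref{thm:main} and~\ref{thm:lower}]
Every norm $N$ computed by a formula of constant depth can be $(1\pm\epsilon)$-approximated in one pass over an insertion-only stream using $\wt O_\epsilon(\HHdim(N))$ bits. Any constant-factor approximation requires $\Omega(\HHdim(N))$ bits.
\end{theorem}

Table~\ref{tab:examples} lists some consequences. Its last line says that the costs of the layers of a cascade multiply. No such rule holds in the turnstile model. There $\ell_1$ and $\ell_2$ are both easy, yet $\ell_2(\ell_1)$ on $n\times n$ matrices requires $\Omega(\sqrt n)$ bits~\cite{JW09}.

\begin{table}[htb]
\centering
\begin{tabular}{ll}
\hline\hline
Norm & Space, up to $\poly(\epsilon^{-1}\log n)$ factors\\
\hline
$\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_d}))$, all $p_a\in[1,\infty]$ & $\prod_a n_a^{\max(0,\,1-2/p_a)}$\\
weighted formula whose gates are $\ell_p$-norms, $p\in[1,2]$ & $1$\\
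sum of the $k$ largest $\ell_p$-norms of rows & $(n_1/k)\cdot n_2^{\max(0,\,1-2/p)}$\\
any cascade $Y_1(Y_2(\cdots Y_d))$ & $\prod_a(\text{space of }Y_a)$\\
\hline
\end{tabular}
\caption{Tight bounds in insertion-only streams, for constant depth.\label{tab:examples}}
\end{table}

For cascades, the algorithm does not need to know the norm while it reads the stream. Write $v_{|S}$ for the restriction of $v$ to a set $S$ of coordinates.

\begin{theorem}[Informal Statement of Theorem~\ref{thm:universal}]
For every $s$ there is one sketch of size $\wt O_\epsilon(s)$ with the following property. Given, after the stream, any cascade $N$ that has an $s$-bit constant-factor algorithm, and any set $S$, it estimates $N(v_{|S})$ within $\pm\epsilon N(v)$.
\end{theorem}

Taking $S=[n]$ answers Nelson's question for cascades, with a sketch that is near-optimal for each of them. Taking general $S$ extends the additive subset guarantee of~\cite{BKY22}, in insertion-only streams, from $\ell_p$ to cascades.

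\paragraph{Variants of the problem.}
Two further results concern norms that need not be given by formulas. The first assumes only invariance under the automorphisms of a tree. The second assumes no symmetry at all of the inner norms.

\begin{theorem}[Informal Statement of Theorems~\ref{thm:tree} and~\ref{thm:blackbox}]
The universal sketch of size $\wt O(K)$ gives an $O(\log^d n)$-approximation to every tree-symmetric norm $N$ of depth $d$ with $\HHdim(N)\le K$. Also, if $Y$ is symmetric and $X_1,\dots,X_r$ are arbitrary monotone norms with $s$-bit algorithms, then $Y(X_1,\dots,X_r)$ has an algorithm with $\wt O_\epsilon(\HHdim(Y)\,s^2)$ bits.
\end{theorem}

\subsection{Related Work}

The closest earlier result is the characterization of symmetric norms in~\cite{BBCKY17}. It corresponds to depth one with equal weights, and it also holds with deletions. Two-level mixed norms in the turnstile model were studied by Jayram and Woodruff~\cite{JW09} and by Andoni, Krauthgamer and Onak~\cite{AKO11}, using linear sketches. Andoni, Krauthgamer and Razenshteyn~\cite{AKR15} characterized constant-size distance sketches for general norms through embeddings. Characterizations and universal sketches for sums $\sum_i g(v_i)$ appear in~\cite{BO10,BC15,BCWY16}.

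We use several known ideas. Subsampling coordinates at geometric rates is due to Indyk and Woodruff~\cite{IW05}, and it was applied to symmetric norms in~\cite{BBCKY17}. Sampling an update and then following its coordinate appears in~\cite{AMS99,EV02,BO13}. Jayaram, Woodruff and Zhou~\cite{JWZ24} showed that this finds $\ell_2$-heavy hitters if counters compete only with counters of similar age, and their algorithm is the starting point of Section~\ref{sec:catch}. Our rule for assigning mass to time intervals imitates the proof of Frostman's lemma~\cite{Mattila}, and our random interval boundaries are in the spirit of locally consistent parsing~\cite{SV94}. The lower bound is the usual reduction from multiparty disjointness, as in~\cite{BJKS04,BBCKY17}. In the language of Banach lattices, $\sqrt{\HHdim(N)}$ is an equal-norm version of the lower $2$-estimate constant~\cite{LT79}.

\subsection{Preliminaries}

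The input is a stream $i_1,\dots,i_m\in[n]$ with $m\le\poly(n)$, and $v=\sum_t e_{i_t}$. We identify a substream with the vector it accumulates. Space is the size of the state kept between updates. Descriptions of norms are read-only and are not counted, and we do not optimize time. An $\alpha$-approximation of $x$ is a value in $[x,\alpha x]$.

A norm is \emph{monotone} if $N(x)\le N(x')$ whenever $|x_i|\le|x'_i|$ for all $i$. We assume throughout that $1/\poly(n)\le N(e_i)\le\poly(n)$. Symmetric norms are monotone. For a symmetric norm $Y$ on $\RR^f$, we write $Y(\one_\kappa)$ for its value on a $0/1$ vector with $\min(\kappa,f)$ ones. The entries of $z\ge0$ in decreasing order are $z_1^*\ge z_2^*\ge\cdots$, with $z_r^*=0$ for $r>f$.

\begin{definition}[Formula]
A formula $F$ of depth $d$ is a rooted tree with leaf set $[n]$, all leaves at depth $d$, together with a weight $\beta_i>0$ for each leaf and a symmetric norm $Y_u$ for each internal node, with $Y_u(e_1)=1$. It defines
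\[
F_i(x)=\beta_i|x_i|,\qquad F_u(x)=Y_u\big((F_w(x))_{w\text{ child of }u}\big),\qquad F=F_{\mathrm{root}}.
\]
\end{definition}

Unary gates equalize depths, and weights on internal edges can be pushed to the leaves, so neither convention loses generality.

The depth $d$ is a constant. For a failure probability $\delta$, let $L$ be an even integer of order $\log(n/\delta)$, with a sufficiently large constant factor. \emph{With high probability} (whp) means with probability $1-2^{-\Omega(L)}$. Our union bounds range over $\poly(n,L)$ events. Let $\cK$ be the set of powers of two in $[1,n]$, so $|\cK|\le L$. We use the following bound of Bellare and Rompel~\cite[Lemma 2.3]{BR94}. If $X$ is a sum of $L$-wise independent $[0,1]$-valued variables and $\mathbb{E}X=\mu$, then
\begin{equation}\label{eq:BR}
\Pr[|X-\mu|\ge A]\le 8\big((L\mu+L^2)/A^2\big)^{L/2}.
\end{equation}

\subsection{Technical Overview}

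\paragraph{Catching heavy rows.}
Suppose the squared norms of the rows of a matrix sum to $KT^2$. We want to identify every row by the time its norm reaches $T$, using about $K$ copies of an estimator for the row norm. Adding rows with random signs does not work: for $\ell_1$, the norm of the resulting sum can be of the order of the sum of the norms. Sampling updates and following their rows does not work directly either, because a row may have many updates and a small norm. We need to sample rows in proportion to the growth of their norms, which we do not track.

We cut the timeline of each row into nested random blocks. Each block gets a mass, the smaller of its estimated norm and the total mass of its sub-blocks. A heavy row keeps mass about $T$ at every level, while the total mass at level $j$ is only $O(KT^2/2^j)$. The algorithm follows a random sample of the units of mass up the levels. A sampled unit has not seen the beginning of the enclosing block, so it cannot compute that block's mass. We therefore shift all units forward by a fixed amount at each level, far enough that each lands in a block it sees in full. The shift loses only an additive amount of mass, so no constant factor is compounded over the levels.

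\paragraph{Formulas.}
We sample the children of a node at geometric rates, catch the heavy ones, and recurse into them. Heaviness is measured by auxiliary norms, indexed by the sampling rates along a path. The squares of these norms are superadditive, so they have dimension $1$ and can be estimated by induction on the depth. All nodes at one depth share the same catchers, which keeps the space linear in $\HHdim(N)$. For cascades, the auxiliary norms do not depend on the cascade, and this gives universality.

\section{The Streaming Complexity of Formulas}

\begin{definition}[Heavy-Hitter Dimension of a Norm]\label{def:hh}
For a monotone norm $N$ on $\RR^n$,
\[
\HHdim(N)=\sup\ \frac{M\cdot\min_j N(x_j)^2}{N(x_1+\dots+x_M)^2},
\]
where the supremum is over all $M$ and all nonzero $x_1,\dots,x_M\ge0$ with disjoint supports.
\end{definition}

\subsection{Examples and Properties of Heavy-Hitter Dimension}\label{sec:props}

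Clearly $1\le\HHdim(N)\le n$, and $\HHdim(\ell_p^n)=n^{\max(0,1-2/p)}$. Call $N$ \emph{square-superadditive} if $N(x+x')^2\ge N(x)^2+N(x')^2$ for all $x,x'\ge0$. Such a norm has dimension $1$. By induction on the depth, a formula is square-superadditive if each of its gates $Y$ satisfies
\begin{equation}\label{eq:concave}
z_i^2\ge x_i^2+(x'_i)^2\ \text{ for all }i\quad\Longrightarrow\quad Y(z)^2\ge Y(x)^2+Y(x')^2.
\end{equation}
This holds for $\ell_p$ with $1\le p\le2$, by the reverse Minkowski inequality.

We compare general gates with the following instances of the box norms of~\cite{MPS14}. For $\kappa\in\cK$, let
\[
\gauge{z}{\kappa}^2=\min_{\pi}\sum_i\frac{z_i^2}{\kappa(1+\kappa\pi_i)},
\]
where $\pi$ ranges over probability vectors.

\begin{lemma}\label{lem:gauge}
The function $\gauge{\cdot}{\kappa}$ is a symmetric norm that satisfies~\eqref{eq:concave}. Its value on a $0/1$ vector with $\ell$ ones is $\ell/\sqrt{\kappa(\kappa+\ell)}$. For every $z\ge0$:
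\begin{enumerate}
\item[(a)] $\sum_i\min(z_i,M)^2\le\kappa\,(2\gauge{z}{\kappa}^2+M^2)$ for all $M>0$;
\item[(b)] for $\theta>\sqrt2$, at most $\sqrt2\kappa/\theta$ entries of $z$ exceed $\theta\gauge{z}{\kappa}$;
\item[(c)] $Y(z)\le\sqrt2\sum_{\kappa\in\cK}Y(\one_\kappa)\gauge{z}{\kappa}$ for every symmetric norm $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum is jointly convex in $(z,\pi)$. Its minimum over $\pi$ is thus convex, even, positive off zero and $2$-homogeneous, so it is the square of a norm. It is a minimum of increasing linear functions of $(z_i^2)_i$, which gives~\eqref{eq:concave}. For a $0/1$ vector, the uniform $\pi$ on the support is optimal.

For (a), take an optimal $\pi$. At most $\kappa$ indices have $\pi_i\ge1/\kappa$, and each other index contributes at least $z_i^2/(2\kappa)$ to $\gauge z\kappa^2$. For (b), if $\ell$ entries exceed $\theta\gauge z\kappa$, then $\theta\ell\le\sqrt{\kappa(\kappa+\ell)}$. This forces $\ell<\kappa$, and then $\ell\le\sqrt2\kappa/\theta$. For (c), the entries with ranks in $[\kappa,2\kappa)$ form a vector of norm at most $z^*_\kappa Y(\one_\kappa)$, and $z_\kappa^*\le\sqrt2\gauge z\kappa$.
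\end{proof}

A \emph{profile} is a tuple $k=(k_1,\dots,k_d)\in\cK^d$, and $|k|=\prod_a k_a$. A \emph{chain} is a prefix of a profile, and $c\kappa$ denotes the chain $c$ followed by $\kappa$. Let $F$ be a formula. For a node $u$ at depth $a$ with proper ancestors $u_0,\dots,u_{a-1}$, and a chain $c=(k_1,\dots,k_a)$, put
\[
P(u,c)=\prod_{b=1}^{a}Y_{u_{b-1}}(\one_{k_b}).
\]
The \emph{profile weights} of $F$ are the vectors $\omega_k\in\RR^n$ given by $\omega_k(i)=\beta_iP(i,k)$. Define
\[
Z_{k,i}(x)=|x_i|,\qquad Z_{k,u}(x)=\gauge{(Z_{k,w}(x))_w}{k_{a+1}},\qquad G_{k,u}(x)=Z_{k,u}(\omega_k\circ x),
\]
where $u$ has depth $a$, the node $w$ ranges over its children, and $\circ$ is the entrywise product. We omit $u$ at the root. After normalizing its gates, $G_{k,u}$ is a square-superadditive formula of depth $d-a$. The next lemma and Lemma~\ref{lem:upper} compare these norms with $F$ in both directions.

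\begin{lemma}\label{lem:dominate}
For $u$ at depth $a$ and a chain $c$ of length $a$,
\[
P(u,c)F_u(x)\le 2^{(d-a)/2}\sum_{k\text{ extending }c}G_{k,u}(x).
\]
\end{lemma}

\begin{proof}
At a leaf this is an equality. At an internal node, $P(u,c)Y_u(\one_\kappa)=P(w,c\kappa)$ for every child $w$. Lemma~\ref{lem:gauge}(c) therefore gives $P(u,c)F_u(x)\le\sqrt2\sum_\kappa\gauge{(P(w,c\kappa)F_w(x))_w}{\kappa}$. Apply the induction hypothesis to each child, and then the triangle inequality.
\end{proof}

A \emph{box of shape $\ell\in\cK^d$} is the leaf set of a subtree that contains the root and in which every node of depth $a-1$ has exactly $\ell_a$ children, for all $a\in[d]$. A \emph{partial box} has ``at most'' in place of ``exactly''.

\begin{lemma}[Box Decomposition]\label{lem:boxes}
For every $x\ge0$ there are numbers $q_\ell\ge0$ and partial boxes $A_\ell$ of shape $\ell$, for $\ell\in\cK^d$, with $x\le\sum_\ell q_\ell\one_{A_\ell}$. Whenever $q_\ell>0$, there is a box of shape $\ell$ on which $x\ge q_\ell$.
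\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $q_{\ell',w}$ and $A_{\ell',w}$ be the decomposition at the child $w$ of the root. For each $\ell'$, sort the children by decreasing $q_{\ell',w}$. For $\ell=(\kappa,\ell')$, let $q_\ell$ be the $\kappa$-th largest value, or $0$ if there is none. Let $A_\ell$ be the union of the sets $A_{\ell',w}$ over the children with ranks in $[\kappa,2\kappa)$. These children have $q_{\ell',w}\le q_\ell$, which gives the inequality. The boxes of the first $\kappa$ children form the required box.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $F$ be a formula and let $N\ge F$ be a monotone norm. For every profile $k$ and every $v\ge0$, the norm $G_k$ associated with $F$ satisfies
\[
G_k(v)\le L^d\sqrt{\HHdim(N)}\;N(v).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:boxes} to $\omega_k\circ v$, so that $G_k(v)\le\sum_\ell q_\ell Z_k(\one_{A_\ell})$. Fix $\ell$ with $q_\ell>0$. Let $b=\min(k,\ell)$ coordinatewise, and let $M=|\ell|/|b|$. Since $\ell_a/\sqrt{k_a(k_a+\ell_a)}\le(b_a/k_a)\sqrt{\ell_a/b_a}$, we have
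\[
Z_k(\one_{A_\ell})\le\sqrt M\,|b|/|k|.
\]
Take a box of shape $\ell$ on which $\omega_k\circ v\ge q_\ell$. As $b_a$ divides $\ell_a$, it splits into $M$ boxes of shape $b$. Let $x_j$ equal $q_\ell/\omega_k(i)$ at each leaf $i$ of the $j$-th box, and zero elsewhere. Then $\sum_jx_j\le v$.

Subadditivity gives $Y_u(\one_{b_a})\ge(b_a/k_a)Y_u(\one_{k_a})$. By induction from the leaves, a node $u$ of depth $a$ in the $j$-th subtree has
\[
P\big(u,(k_1,\dots,k_a)\big)\,F_u(x_j)\ge q_\ell\prod_{a'>a}b_{a'}/k_{a'}.
\]
At the root we get $N(x_j)\ge F(x_j)\ge q_\ell|b|/|k|$. By Definition~\ref{def:hh}, $\sqrt M q_\ell|b|/|k|\le\sqrt{\HHdim(N)}\,N(v)$. Sum over the at most $L^d$ shapes.
\end{proof}

\subsection{Catching Heavy Rows}\label{sec:catch}

In this section each update belongs to a \emph{row}. An \emph{interval} is a nonempty sequence of consecutive updates of one row, ignoring updates of other rows. A \emph{meter} $\Phi$ assigns a number to each interval. It equals $1$ on single updates, is monotone under inclusion, and is subadditive under concatenation. We assume an $s$-bit streaming algorithm, possibly depending on the row, that when run on an interval $I$ returns whp an integer $\wh\Phi(I)\in[\Phi(I),4\Phi(I)]$.

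A row \emph{reaches} $T$ at the first update that makes $\Phi$ of its prefix at least $T$. The \emph{truncated row} omits all its later updates. An algorithm \emph{catches} a row by announcing its name.

\begin{lemma}[Catcher]\label{lem:catch}
For all $K,T\ge1$ there is an algorithm that uses $Ks\poly(L)$ bits and catches $O(KL^3)$ rows on every input. Suppose that
\begin{equation}\label{eq:promise}
\sum_I\Phi(I)^2\le KT^2\quad\text{for every family of disjoint intervals of the truncated rows.}
\end{equation}
Then whp every row that reaches $T$ is caught no later than the update at which it does so.
\end{lemma}

\begin{proof}
If $T>m$, no row reaches $T$. If $T<24L$, then~\eqref{eq:promise} allows at most $576KL^2$ nonempty rows, so we catch each row at its first update and stop at this cap. Otherwise, let $J\in[1,L]$ be the largest integer with $12L2^J\le T$, and put
\[
\Delta_j=2L2^j,\qquad\rho=4L/T,\qquad\Gamma=2048JLKT,\qquad Q=\lceil2\rho\Gamma\rceil=O(KL^3).
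\]
At each time $t$ we draw fresh random bits and give the same bits to all running copies of the estimator, including copies that are initialized at time $t$. Hence all copies run on one interval $I$ return the same value $\wh\Phi(I)$. We condition on these bits, and assume that the estimates are correct on all of the at most $m^2$ intervals. At time $t$ we also draw independent uniform $\xi_{t,j}\in[2^j]$ for $j\in[J]$. None of this randomness is kept after time $t$.

\paragraph{Blocks.}
We first define a structure on the truncated rows. A level-$0$ block is a single update and has mass $1$. A level-$(j-1)$ block $B$ that ends at time $t$ is \emph{marked} if $\xi_{t,j}\le\mass(B)$. Cut the sequence of level-$(j-1)$ blocks of a row after each marked block. Every piece that ends in a marked block is a level-$j$ block $B'$, with
\[
\supply(B')=\sum_{B\subseteq B'}\mass(B),\qquad\mass(B')=\min\{\supply(B'),\wh\Phi(B')\},
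\]
where the sum is over its level-$(j-1)$ blocks. By subadditivity and induction, $\Phi(B)\le\mass(B)\le4\Phi(B)$ for every block.

Given the level-$(j-1)$ blocks, their marks are independent. A given run of them with total mass at least $L2^j$ is unmarked with probability at most $e^{-L}$. So whp every unmarked run has mass less than $L2^j$. By induction, every level-$j$ block then has supply and mass at most $L2^j+\Delta_{j-1}=\Delta_j$.

Let $M_j$ be the total mass of the level-$j$ blocks in all rows. We claim that whp
\begin{equation}\label{eq:mass}
M_j\le64KT^2/2^j\qquad(0\le j\le J).
\end{equation}
For $j=0$ this follows from~\eqref{eq:promise}. Given the bound for $j-1$, the expected number of marked blocks at that level is at most $128KT^2/4^j$, and this quantity exceeds $L$. By Chernoff's bound, there are whp at most $256KT^2/4^j$ level-$j$ blocks. Cauchy--Schwarz and~\eqref{eq:promise} now give
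\[
M_j\le4\sum_B\Phi(B)\le4\sqrt{256KT^2/4^j}\cdot\sqrt{KT^2}=64KT^2/2^j.
\]
We condition on the coins $\xi$ and assume all these events.

\paragraph{Units.}
View a block as a list of $\mass(B)$ \emph{units}, and number the level-$j$ units of each row consecutively. Consider a level-$(j-1)$ unit $z$. Suppose that unit $z+\Delta_j$ exists and is the $r$-th of the $\supply(B')$ level-$(j-1)$ units inside a level-$j$ block $B'$. If $r\le\mass(B')$, the \emph{successor} of $z$ is the $r$-th unit of $B'$. In all other cases $z$ has no successor. The successor map is injective, and in each row it misses at most $\Delta_j$ units of level $j$.

A \emph{path} is a sequence of successors from level $0$ to level $J$. A row that reaches $T$ is covered by its level-$J$ blocks and by one trailing unmarked run at each lower level. So it has at least $T-\sum_{j\le J}L2^j\ge T-2L2^J$ units of level $J$. All but $\sum_{j\le J}\Delta_j\le4L2^J$ of them end a path. The row therefore has at least $T/2$ disjoint paths.

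\paragraph{The algorithm.}
Algorithm~\ref{alg:catch} follows a random sample of the units. A \emph{token} for a unit is created at the moment the unit's block ends.

\begin{algorithm}[htb]
\caption{Catcher\label{alg:catch}}
\begin{algorithmic}[1]
\State \textbf{Update:}
\State \quad if the row has been caught, ignore the update
\State \quad pass the update to all tokens of its row
\State \quad with probability $\rho$, independently, create a level-$0$ token for the update
\State \quad replace each token whose successor's block has just ended by a token for that successor
\State \quad discard each token whose unit has turned out to have no successor
\State \quad while some level $j<J$ has more than $Q$ tokens, discard an oldest one
\State \quad if a level-$J$ token was created, catch its row and discard that row's tokens
\State \quad stop once $Q$ rows have been caught
\end{algorithmic}
\end{algorithm}

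We check that a token can follow its unit in small space. A token for a level-$(j-1)$ unit $z$ in a block $B$ stores the row, the number of units of $B$ after $z$, and whether $B$ is marked. It then runs the block construction for levels up to $j$ on the subsequent updates of its row. The end of $B$ is a boundary at every level up to $j-1$. So the token reproduces the true blocks at these levels, with their masses and marks. It thus also reproduces every level-$j$ block that starts after $B$ ends.

Since supplies are at most $\Delta_j$, the units $z$ and $z+\Delta_j$ lie in different level-$j$ blocks. The token therefore sees all of the block containing $z+\Delta_j$, and can determine the successor when that block ends. A token needs $O(J)$ estimators and counters, and there are $O(JQ)$ tokens. We cap counters at $\poly(n)$, which does not affect the executions analyzed here. This proves the space bound.

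\paragraph{Correctness.}
The \emph{life} of a level-$j$ unit that has a successor is the closed time interval from the end of its block to the end of its successor's block. In one row, at most $2\Delta_{j+1}$ such lives contain a given time $t$. Indeed, let $z_t$ be the number of level-$j$ units in the row's blocks that have ended by time $t$, and suppose the life of $z$ contains $t$. Then $z\le z_t$. Also, $z+\Delta_{j+1}$ lies in a level-$(j+1)$ block whose last level-$j$ unit has number at least $z_t$. Hence $z>z_t-2\Delta_{j+1}$.

The \emph{congestion} of such a unit is the number of level-$j$ units, in all rows, whose blocks end during its life. By~\eqref{eq:mass}, the level-$j$ congestions in one row sum to at most $2\Delta_{j+1}M_j\le512LKT^2$. So at most $T/(4J)$ of them exceed $\Gamma$. A row that reaches $T$ thus has at least $T/4$ paths on which all congestions are at most $\Gamma$.

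Consider the ideal process on the truncated rows, in which tokens are discarded only for lack of a successor. Distinct units of one level descend from distinct updates, if from any, so they carry tokens independently, each with probability at most $\rho$. The following hold whp.
\begin{itemize}
\item In every row that reaches $T$, one of these $T/4$ paths starts with a token. The failure probability per row is at most $(1-\rho)^{T/4}\le e^{-L}$.
\item At most $Q$ level-$j$ tokens are created during the life of any level-$j$ unit of congestion at most $\Gamma$, by Chernoff's bound.
\item Fewer than $Q$ level-$J$ tokens are created. Indeed $2^J>T/(24L)$, so $\rho M_J\le6144KL^2\le\rho\Gamma$.
\end{itemize}
Suppose that $t$ is the first time at which a row reaches $T$ and remains uncaught. Through time $t$, the algorithm has processed only updates of truncated rows, so its tokens are among those of the ideal process. In particular, it has not stopped. The token on the path from the first item is never discarded for age, by the second item. It arrives at level $J$ by time $t$, a contradiction.
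\end{proof}

We will use the lemma in the following form.

\begin{corollary}\label{cor:catch}
Let each row $w$ carry a monotone norm $X_w$ that has an $s$-bit $(3/2)$-approximation algorithm, correct whp. Suppose that $\sum_jX_w(x_j)^2\le\lambda X_w(\sum_jx_j)^2$ for all nonnegative integer vectors $x_j$ of total length at most $m$. For every threshold $y>0$ and budget $K\ge1$, there is an algorithm that uses $Ks\poly(L)$ bits and catches at most $K\poly(L)$ rows. If the final rows $v_w$ satisfy
\[
\lambda\sum_w\min\{X_w(v_w)/y,\,1\}^2\le K,
\]
then whp every row is caught no later than the update that brings its norm to at least $y$.
\end{corollary}

\begin{proof}
Split the coordinates into at most $L$ classes according to $X_w(e_i)\in[2^b,2^{b+1})$, and run Lemma~\ref{lem:catch} on each class separately. In class $b$, use the meter $\Phi(I)=X_w(\sum_{t\in I}e_{i_t}/X_w(e_{i_t}))$. It satisfies $2^b\Phi(I)\le X_w(I)\le2^{b+1}\Phi(I)$. Dividing an estimate of $X_w(I)$ by $2^b$ and rounding up gives a valid $\wh\Phi(I)$.

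Put $T=\max\{1,y/(2^{b+1}L)\}$. When a row has norm at least $y$, one of its classes has norm at least $y/L$ and so has reached its $T$. A truncated row has $\Phi\le\min\{2T,X_w(v_w)/2^b\}\le2LT\min\{1,X_w(v_w)/y\}$. For disjoint intervals of that row, $\sum\Phi(I)^2$ is at most $4\lambda$ times the square of this bound. Hence~\eqref{eq:promise} holds with $16L^2K$ in place of $K$.
\end{proof}

\subsection{Streaming Algorithm for Formulas}

We begin with the estimator for a single gate. Fix $\eta\in(0,1/10]$, let $R$ be the least power of two with $R\ge27L/\eta^2$, and put $p_\kappa=\min\{1,R/\kappa\}$. Give the indices $w$ $L$-wise independent uniform hash values $h(w)\in(0,1]$, on a sufficiently fine dyadic grid. Call $w$ \emph{sampled at scale $\kappa$} if $h(w)\le p_\kappa$. For fixed $z\ge0$, $\zeta\ge\gauge z\kappa$ and $M>0$, whp
\begin{equation}\label{eq:sampled}
\sum_{w\text{ sampled at scale }\kappa}\min(z_w,M)^2\le2R\,(2\zeta^2+M^2).
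\end{equation}
Indeed, by Lemma~\ref{lem:gauge}(a) the left side divided by $M^2$ has mean at most $A=R(2\zeta^2/M^2+1)\ge27L$, and~\eqref{eq:BR} applies.

Let $Y$ be a symmetric norm on $\RR^f$. Suppose we have a value $E_{\kappa,w}$ for each $\kappa$ and each $w$ sampled at scale $\kappa$. For a rank $r\in[\kappa,2\kappa)\cap[f]$, define $\wh z_r$ from the values of scale $\kappa$. It is the $r$-th largest if $p_\kappa=1$, and the $\lceil(1+\eta)p_\kappa r\rceil$-th largest otherwise. It is zero if there are too few values. The \emph{rank estimator} is $Y(\wh z)$.

\begin{lemma}\label{lem:rank}
Fix $z\in\RR^f_{\ge0}$ and sets $D_\kappa\subseteq[f]$ with $|D_\kappa|\le\eta\kappa$. Whp over $h$, the following holds for all values with $0\le E_{\kappa,w}\le z_w$. First, $Y(\wh z)\le Y(z)$. Second, let $\theta\in(0,1]$ and $\sigma_\kappa\ge0$. If $E_{\kappa,w}\ge\theta z_w-\sigma_\kappa$ for all $\kappa$ and all sampled $w\notin D_\kappa$, then
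\[
Y(\wh z)\ge(1-10\eta)\,\theta\,Y(z)-\sum_\kappa Y(\one_\kappa)\,\sigma_\kappa.
\]
\end{lemma}

\begin{proof}
Fix $r\in[\kappa,2\kappa)$ and let $r'=\lfloor(1+5\eta)r\rfloor$. We claim that $\theta z^*_{r'}-\sigma_\kappa\le\wh z_r\le z_r^*$, where the upper bound uses only the first hypothesis. For the lower bound we may assume $r'\le f$.

If $p_\kappa=1$, the claim follows from $r'-|D_\kappa|\ge r$. Otherwise $p_\kappa r\ge R$ and $r\ge1/\eta$. We apply~\eqref{eq:BR} twice, with $A=\eta p_\kappa r$. Whp, fewer than $(1+\eta)p_\kappa r$ of the top $r-1$ indices of $z$ are sampled, which gives the upper bound. Among the top $r'$ indices, at least $(1+3\eta)r$ lie outside $D_\kappa$. Whp at least $(1+\eta)p_\kappa r$ of them are sampled, which gives the lower bound.

It remains to show that $z'_r=z^*_{r'}$ satisfies $Y(z')\ge(1-10\eta)Y(z)$. If $z^*$ is a $0/1$ vector with $q\ge1$ ones, then $z'$ begins with at least $(q+1)/(1+5\eta)-1\ge(1-10\eta)q$ ones. So each prefix sum of $z'$ is at least $1-10\eta$ times that of $z^*$. By linearity, the same holds for every nonincreasing $z^*\ge0$. Symmetric norms are monotone under weak majorization~\cite{Bhatia}, so the claim about $z'$ follows. The triangle inequality completes the proof.
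\end{proof}

We now state the main upper bound. We prove it together with Proposition~\ref{prop:sketch} below, by induction on $d$. For $d=0$, a counter suffices.

\begin{theorem}\label{thm:main}
Let $N$ be a formula of constant depth $d$, and let $\epsilon,\delta\in(0,1/2)$. There is a one-pass algorithm for insertion-only streams that uses $\HHdim(N)\poly(L/\epsilon)$ bits. For any $S\subseteq[n]$ given after the stream, its output $E$ satisfies, with probability at least $1-\delta$,
\[
N(v_{|S})-\epsilon N(v)\le E\le N(v_{|S}).
\]
\end{theorem}

For a node $u$ other than the root, $G_{k,u}$ has depth less than $d$ and dimension $1$. By induction, it has a $(3/2)$-approximation algorithm that uses $\poly(L)$ bits and is correct whp. So Corollary~\ref{cor:catch} applies to these norms with $\lambda=1$ and $s=\poly(L)$.

Algorithm~\ref{alg:main} takes a parameter $1\le K\le n$ and the weights $\omega_k$. A \emph{target} is a pair $\gamma=(k,y)$, where $k$ is a profile and $y$ is a power of two in $[2^{-L/3},2^{L/3}]$. There are at most $L^{d+1}$ targets. We write $k_{\le a}=(k_1,\dots,k_a)$.

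The algorithm stores \emph{active pairs} $(u,c)$, where $u$ is a node and $c$ is a chain whose length is the depth of $u$. The root with the empty chain is always active. An active pair receives every update below $u$ from its activation on, including the update that activates it. Let $v^{u,c}$ denote this substream. An active leaf counts it exactly. Any other active pair, except the root, maintains a $(3/2)$-approximation $\wh G_k(u)$ of $G_{k,u}(v^{u,c})$ for each $k$ extending $c$. At the root we use the constant $\wh G_k=\sqrt K\,y$ when processing the target $(k,y)$. An active pair also stores one bit for each target, which records whether it has been \emph{muted} for that target.

Put $\Lambda=6L^{d+1}/\eta$ and $A_0=1$. For $a=1,\dots,d$, define
\[
K_a=4R\big((12R\Lambda^2)^{a-1}K+A_{a-1}\big),
\]
and let $A_a$ be $L^{d+1}$ times the cap in Corollary~\ref{cor:catch} on the number of rows caught with budget $K_a$. Both $K_a$ and $A_a$ are at most $K\poly(L/\eta)$.

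\begin{algorithm}[htb]
\caption{Sketch for Formulas\label{alg:main}}
\begin{algorithmic}[1]
\State \textbf{Initialize:} for each depth $a\in[d]$, pick an independent hash function on the nodes of depth $a$
\State for each target $\gamma=(k,y)$ and depth $a$, start a catcher $C_{\gamma,a}$ whose rows are the nodes $w$ of depth $a$, with norms $G_{k,w}$, threshold $y$ and budget $K_a$
\State \textbf{Update($i$):} let $u_0,\dots,u_d$ be the path from the root to $i$
\For{$a=1,\dots,d$}
\For{each $\gamma=(k,y)$ such that $(u_{a-1},k_{\le a-1})$ is active, none of $u_1,\dots,u_{a-1}$ is muted for $\gamma$, and $u_a$ is sampled at scale $k_a$}
\State feed the update to $C_{\gamma,a}$; if it catches $u_a$, make $(u_a,k_{\le a})$ active unless it already is
\EndFor
\State pass the update to all active pairs $(u_a,c)$
\If{$a<d$}
\State mute $u_a$ for each $\gamma=(k,y)$ with $(u_a,k_{\le a})$ active and $\wh G_k(u_a)>\Lambda\wh G_k(u_{a-1})$
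\EndIf
\EndFor
\State \textbf{Query($F,S$):} set $E(u,c)=0$ for inactive pairs
\State for an active leaf $i$, set $E(i,c)$ to $\beta_i$ times its counter if $i\in S$, and to $0$ otherwise
\State for an active internal pair, set $E(u,c)$ to the rank estimator for $Y_u$ on the values $E(w,c\kappa)$
\State \Return the value $E$ at the root
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:sketch}
Algorithm~\ref{alg:main} uses $K\poly(L/\eta)$ bits. Let $F$ be a formula on the same tree whose weights for each profile $k$ are a scalar multiple of $\omega_k$, and let $G_k$ be the norms associated with $F$. Then for every $S$, whp
\[
(1-10\eta)^dF(v_{|S})-\frac{2d(2L^2)^d}{\sqrt K}\max_kG_k(v)\ \le\ E\ \le\ F(v_{|S}).
\]
\end{proposition}

\begin{proof}
There are always at most $A_a$ active pairs at depth $a$, which gives the space bound. The guarantees of the catchers and the muting rule are unchanged if $\omega_k$ and the thresholds of profile $k$ are scaled together. We may thus assume that $\omega_k$ are the weights of $F$, and that the thresholds form a geometric grid of ratio $2$ covering the relevant range. We may also assume $v\ne0$. For each $k$, let $y_k$ be the threshold with
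\[
G_k(v)/\sqrt K\le y_k<2G_k(v)/\sqrt K,
\]
and call the target $(k,y_k)$ \emph{good}.

Expose the randomness depth by depth. At each depth, expose first the hash function, then the coins of the catchers, and then the coins of the estimators $\wh G_k$. The input of each component is determined by what was exposed before it. In particular, we may assume that all the estimates $\wh G_k$ are correct at all times.

\paragraph{The catchers of good targets succeed.}
Fix a good target $\gamma=(k,y)$ and consider active pairs whose chains are prefixes of $k$. The \emph{$\gamma$-stream} of such a pair $(u,c)$ consists of its updates that arrive before it or an ancestor is muted for $\gamma$. The update that causes the muting is excluded. This is a prefix of $v^{u,c}$. Let $\zeta(u)$ be its $G_{k,u}$-norm divided by $y$, except that $\zeta(\mathrm{root})=\sqrt K$.

For a child $w$ of $u$, let $\wt z_w$ be the $G_{k,w}$-norm of the $\gamma$-stream of $u$, divided by $y$. If $u$ has depth $a$, then $\gauge{\wt z}{k_{a+1}}\le\zeta(u)$. If $w$ is active and is not a leaf, then
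\[
\zeta(w)\le\min\{\wt z_w,\,2\Lambda\zeta(u)\},
\]
because $w$ was not muted at the last update of its $\gamma$-stream. The vector $\wt z$ is determined before the hash function of depth $a+1$ is exposed. By~\eqref{eq:sampled} with $M=2\Lambda\zeta(u)$, the active children of $u$ satisfy $\sum_w\zeta(w)^2\le12R\Lambda^2\zeta(u)^2$ whp. By induction, for $a<d$ the active pairs at depth $a$ satisfy
\[
\sum_u\zeta(u)^2\le(12R\Lambda^2)^aK.
\]
The input of $C_{\gamma,a+1}$ consists of the updates of these pairs' $\gamma$-streams that lie below sampled children. By~\eqref{eq:sampled} with $M=1$, whp
\[
\sum_u\ \sum_{w\text{ sampled}}\min(\wt z_w,1)^2\le4R\sum_u(\zeta(u)^2+1)\le K_{a+1}.
\]
This is the hypothesis of Corollary~\ref{cor:catch}. Hence whp all catchers of good targets catch their rows on time.

\paragraph{Few children are muted.}
Fix an active pair $(u,c)$, a scale $\kappa$, and a good target $(k,y)$ with $k$ extending $c\kappa$. Let $x_t$ be the part of $v^{u,c}$ received by time $t$. Let $g_t=G_{k,u}(x_t)$, or $g_t=\sqrt Ky$ if $u$ is the root. In both cases $\gauge{(G_{k,w}(x_t))_w}{\kappa}\le g_t$. A child $w$ can be muted at time $t$ only if
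\begin{equation}\label{eq:mute}
G_{k,w}(x_t)>\Lambda g_t/2.
\end{equation}
Group the times into at most $L$ periods according to $\lfloor\log_2g_t\rfloor$. A child that satisfies~\eqref{eq:mute} during a period satisfies $G_{k,w}(x_t)>\Lambda g_t/4$ at the end of that period. By Lemma~\ref{lem:gauge}(b), there are at most $6\kappa/\Lambda$ such children per period.

Let $D_\kappa$ be the set of children that ever satisfy~\eqref{eq:mute} for some such target. Then $|D_\kappa|\le6L^{d+1}\kappa/\Lambda=\eta\kappa$. This set depends only on $v$ and the stream $v^{u,c}$, so it is independent of the hash values of the children.

\paragraph{Accuracy.}
Call an active pair $(u,c)$ \emph{clean} if neither it nor any ancestor is ever muted for a good target extending $c$. The root is clean. Put $\tau=\max_ky_k$, $\tau_d=0$, and $\tau_a=L(\tau_{a+1}+(2L)^d\tau)$. We prove by induction from the leaves that every active pair at depth $a$ has $E(u,c)\le F_u(v^{u,c}_{|S})$, and that every clean pair has
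\begin{equation}\label{eq:induction}
E(u,c)\ge(1-10\eta)^{d-a}F_u(v^{u,c}_{|S})-\tau_a/P(u,c).
\end{equation}
Both statements are immediate at leaves. For an internal pair, apply Lemma~\ref{lem:rank} with $z_w=F_w(v^{u,c}_{|S})$ and the sets $D_\kappa$. Since $v^{w,c\kappa}$ is a substream of $v^{u,c}$, we have $E(w,c\kappa)\le z_w$. This gives the upper bound.

Now suppose that $(u,c)$ is clean and that $w\notin D_\kappa$ is sampled at scale $\kappa$. Let $x$ be the part of $v^{u,c}$ below $w$ that precedes the activation of $(w,c\kappa)$. If that pair is never activated, let $x$ be the whole part below $w$. For each $k$ extending $c\kappa$, the catcher of $(k,y_k)$ sees all updates of $v^{u,c}$ below $w$. Therefore $G_{k,w}(x)<y_k\le\tau$. Lemma~\ref{lem:dominate} gives $F_w(x)\le(2L)^d\tau/P(w,c\kappa)$.

If $(w,c\kappa)$ is active, then it is clean. Whether or not it is active, we get
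\[
E(w,c\kappa)\ge(1-10\eta)^{d-a-1}z_w-\frac{\tau_{a+1}+(2L)^d\tau}{P(u,c)\,Y_u(\one_\kappa)}.
\]
Lemma~\ref{lem:rank} now gives~\eqref{eq:induction}. At the root, $\tau_0\le d(2L^2)^d\tau$ and $\tau\le2\max_kG_k(v)/\sqrt K$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with the profile weights of $N$, with $\eta=\epsilon/(20d)$, and with
\[
K=\big(4d(2L^3)^d/\epsilon\big)^2\,\HHdim(N).
\]
If $K>n$, store $v$ instead. By Lemma~\ref{lem:upper} with $F=N$, the additive term in Proposition~\ref{prop:sketch} is at most $\epsilon N(v)/2$. Also $(1-10\eta)^d\ge1-\epsilon/2$. This proves the theorem and completes the induction.
\end{proof}

\subsection{Matching Lower Bound}

In $t$-party set disjointness, the players hold subsets of $[M]$. The sets are either pairwise disjoint, or share one element and are otherwise disjoint. A one-way protocol that distinguishes these cases with probability $2/3$ communicates $\Omega(M/t)$ bits in total~\cite{CKS03,Gro09}.

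\begin{lemma}\label{lem:disj}
Let $N$ be a monotone norm. Let $x_1,\dots,x_M$ be nonnegative integer vectors of total length $\poly(n)$, not necessarily disjoint, with $N(x_j)\ge A>0$ and $N(\sum_jx_j)\le B\le\poly(n)A$. For $1\le\alpha\le\poly(n)$, an insertion-only $\alpha$-approximation algorithm with success probability $2/3$ uses $\Omega(MA^2/(\alpha^2B^2))$ bits.
\end{lemma}

\begin{proof}
Let $t=\lfloor\alpha B/A\rfloor+1$, so $2\le t\le2\alpha B/A$. Each player inserts $x_j$ for every $j$ in their set and passes the memory to the next player. The final norm is at most $B$ if the sets are disjoint. It is at least $tA>\alpha B$ otherwise. The stream has polynomial length, and an $s$-bit algorithm gives a protocol with at most $ts$ bits. Hence $s=\Omega(M/t^2)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every monotone norm $N$, every insertion-only $\alpha$-approximation algorithm with success probability $2/3$ uses $\Omega(\HHdim(N)/\alpha^2)$ bits.
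\end{theorem}

\begin{proof}
We may assume $\alpha^2\le n$. Take disjoint vectors whose ratio in Definition~\ref{def:hh} is at least $\max\{1,\HHdim(N)/2\}$. Scale them so that $\min_jN(x_j)=2\sum_iN(e_i)$. The norm of their sum is at most $\sqrt n$ times this value, so all entries are at most $\poly(n)$. Rounding the entries down loses at most half of each norm. Apply Lemma~\ref{lem:disj}.
\end{proof}

\section{Universal Sketches and More General Norms}

\subsection{One Sketch for All Cascades}

\begin{theorem}\label{thm:universal}
Fix the tree $[n_1]\times\dots\times[n_d]$, a number $K\ge1$, and $\epsilon,\delta\in(0,1/2)$. There is a one-pass sketch of $K\poly(L/\epsilon)$ bits with the following guarantee. For every cascade $N$ with $\HHdim(N)\le K$ and every set $S$, both given after the stream, it estimates $N(v_{|S})$ within $\pm\epsilon N(v)$ with probability at least $1-\delta$. For a suitable $K=O(s)$, this covers every cascade that has an $s$-bit $2$-approximation algorithm.
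\end{theorem}

\begin{proof}
The profile weights of a cascade are constant vectors. So Proposition~\ref{prop:sketch}, with every $\omega_k$ equal to the all-ones vector, applies to all cascades. Choose the parameters as in Theorem~\ref{thm:main}, with $K$ in place of $\HHdim(N)$. The last assertion is Theorem~\ref{thm:lower}.
\end{proof}

\begin{corollary}[Product Rule]\label{cor:product}
The space complexity of $(1\pm\epsilon)$-approximating the cascade $Y_1(Y_2(\cdots Y_d))$ is $\prod_a\HHdim(Y_a)$, up to $\poly(\epsilon^{-1}\log n)$ factors.
\end{corollary}

\begin{proof}
Let $N$ be the cascade, with unit weights. For each $a$, take a disjoint family for $Y_a$ as in Definition~\ref{def:hh}. The tensor products of their members are disjoint, and $N$ is multiplicative on tensor products. Hence $\HHdim(N)\ge\prod_a\HHdim(Y_a)$, and Theorem~\ref{thm:lower} gives the lower bound.

For the upper bound, $G_k$ is the cascade of the norms $Y_a(\one_{k_a})\gauge{\cdot}{k_a}$. By Lemma~\ref{lem:upper} at depth one, the $a$-th of these is at most $L\sqrt{\HHdim(Y_a)}\,Y_a$. So $G_k(v)\le L^d\prod_a\sqrt{\HHdim(Y_a)}\cdot N(v)$, and Proposition~\ref{prop:sketch} applies.
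\end{proof}

Together with Section~\ref{sec:props}, this proves Table~\ref{tab:examples}. For the third line, the sum of the $k$ largest of $n_1$ entries has dimension at least $\lfloor n_1/k\rfloor$, by taking disjoint blocks of $k$ ones. Its dimension is $\wt O(n_1/k)$ by Theorem~\ref{thm:lower} and the algorithm of~\cite[Section 6.1]{BBCKY17}.

\subsection{Tree-Symmetric Norms}

A norm on $\RR^{[n_1]\times\dots\times[n_d]}$ is \emph{tree-symmetric} if it is invariant under sign changes and under permuting the subtrees below any one node. Such a norm is monotone. The class contains the cascades and is closed under sums, maxima and duality.

\begin{theorem}\label{thm:tree}
There is a one-pass sketch of $K\poly(L)$ bits that gives an $O(\log^dn)$-approximation, with probability at least $1-\delta$, to any tree-symmetric norm $N$ with $\HHdim(N)\le K$ given after the stream.
\end{theorem}

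By Theorem~\ref{thm:lower}, this space is optimal for each such norm up to polylogarithmic factors.

\begin{proof}
Consider the profiles $k$ with $k_a\le n_a$ for all $a$. Let $\varphi(k)$ be the norm of the indicator of a box of shape $k$. Let $T_k(x)$ be the largest average of $|x|$ over a box of shape $k$. This is the cascade whose $a$-th layer averages the $k_a$ largest entries. Put $F^k=\varphi(k)T_k$. We claim that
\begin{equation}\label{eq:sandwich}
\max_kF^k\le N\le\sum_kF^k.
\end{equation}
For the first inequality, restrict $|x|$ to a box that attains $T_k(x)$. Then average over the tree automorphisms that preserve the box. They act transitively on it, so the result is $T_k(x)$ times its indicator. Neither step increases $N$. For the second inequality, apply Lemma~\ref{lem:boxes} to $|x|$. If $q_\ell>0$, then $q_\ell\le T_\ell(x)$ and $A_\ell$ lies in a box of shape $\ell$.

Run Algorithm~\ref{alg:main} with all-ones weights, $\eta=1/(20d)$, and parameter $K\poly(L)$, or store $v$ if that parameter exceeds $n$. Query each cascade $F^k$. Since $F^k\le N$, Lemma~\ref{lem:upper} bounds the additive term of Proposition~\ref{prop:sketch} by $N(v)/(4|\cK|^d)$, for a large enough polynomial. By~\eqref{eq:sandwich}, the largest of the estimates lies in $[N(v)/(4|\cK|^d),\,N(v)]$.
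\end{proof}

\subsection{Arbitrary Inner Norms}

\begin{theorem}\label{thm:blackbox}
Let $Y$ be a symmetric norm, and let $X_1,\dots,X_r$ be monotone norms on disjoint sets of coordinates. Let $\epsilon\le1/10$. Suppose that each $X_w$ can be $(1\pm\epsilon)$-approximated with probability $2/3$ in $s$ bits, on insertion-only streams of a sufficiently large polynomial length. Then $Y(X_1,\dots,X_r)$ can be $(1\pm O(\epsilon))$-approximated whp in $\HHdim(Y)\,s^2\poly(L/\epsilon)$ bits.
\end{theorem}

\begin{proof}
We first verify the hypothesis of Corollary~\ref{cor:catch} with $\lambda=O(sL)$. Given integer vectors $x_j\ge0$, put $B=X_w(\sum_jx_j)$, and split the nonzero ones into at most $L$ classes with $X_w(x_j)\in[A,2A)$. By Lemma~\ref{lem:disj}, a class of $M$ vectors satisfies $MA^2=O(sB^2)$. Summing over the classes gives the claim. The median of $O(L)$ copies makes the algorithm for $X_w$ correct whp.

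Put $\eta=\epsilon$, $K=L^4\HHdim(Y)/\epsilon^2$ and $z_w=X_w(v)$. For each $\kappa\in\cK$ and each power of two $y$ in a range of $O(L)$ values, run a catcher on the rows sampled at scale $\kappa$, with threshold $y$ and budget $6R\lambda K$. When a row is first caught at scale $\kappa$, start an estimator for $X_w$ on its updates, including the current one. Scale it down so that whp it does not overestimate. Return the rank estimator of these values, using zero for uncaught rows. The space is $K\lambda s\poly(L/\epsilon)$.

Assume $v\ne0$, and let $y_\kappa$ be the least power of two that is at least $\gauge z\kappa/\sqrt K$. By~\eqref{eq:sampled} applied to $z/y_\kappa$ with $M=1$, the catcher for $(\kappa,y_\kappa)$ meets its hypothesis whp. So each sampled row loses a prefix of norm less than $y_\kappa$, and its value lies in $[(1-2\epsilon)z_w-y_\kappa,\,z_w]$. Apply Lemma~\ref{lem:rank} with $D_\kappa=\emptyset$. By Lemma~\ref{lem:upper} at depth one, its additive error is
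\[
\sum_\kappa Y(\one_\kappa)\,y_\kappa\le2L^2\sqrt{\HHdim(Y)/K}\;Y(z)=2\epsilon Y(z).\qedhere
\]
\end{proof}

\section{Concluding Remarks}

In insertion-only streams, the lower bound from multiparty disjointness turns out to be the only obstacle to approximating a constant-depth formula of symmetric norms. For cascades, one sketch meets this bound for all norms at once.

Several questions remain. Our polylogarithmic factors have degrees that grow with the depth, and we do not know whether this is necessary. For tree-symmetric norms that are not cascades, we obtain only a polylogarithmic approximation, and the complexity of $(1\pm\epsilon)$-approximation is open. Finally, we have not characterized all monotone norms. A natural next step is to decide whether Theorem~\ref{thm:blackbox} survives without symmetry of the outer norm, that is, whether the monotone norms that can be streamed in polylogarithmic space are closed under composition.

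{\small
\begin{thebibliography}{BBCKY17}
\bibitem[AKO11]{AKO11} A.~Andoni, R.~Krauthgamer, and K.~Onak. Streaming algorithms via precision sampling. In \emph{FOCS}, 2011.
\bibitem[AKR15]{AKR15} A.~Andoni, R.~Krauthgamer, and I.~Razenshteyn. Sketching and embedding are equivalent for norms. In \emph{STOC}, 2015.
\bibitem[AMS99]{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1), 1999.
\bibitem[BBCKY17]{BBCKY17} J.~B{\l}asiok, V.~Braverman, S.~R. Chestnut, R.~Krauthgamer, and L.~F. Yang. Streaming symmetric norms via measure concentration. In \emph{STOC}, 2017. arXiv:1511.01111.
\bibitem[BC15]{BC15} V.~Braverman and S.~R. Chestnut. Universal sketches for the frequency negative moments and other decreasing streaming sums. In \emph{APPROX/RANDOM}, 2015.
\bibitem[BCWY16]{BCWY16} V.~Braverman, S.~R. Chestnut, D.~P. Woodruff, and L.~F. Yang. Streaming space complexity of nearly all functions of one variable on frequency vectors. In \emph{PODS}, 2016.
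\bibitem[Bha97]{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.
\bibitem[BKY22]{BKY22} V.~Braverman, R.~Krauthgamer, and L.~F. Yang. Universal streaming of subset norms. \emph{Theory of Computing}, 18(20), 2022. arXiv:1812.00241.
\bibitem[BO10]{BO10} V.~Braverman and R.~Ostrovsky. Zero-one frequency laws. In \emph{STOC}, 2010.
\bibitem[BO13]{BO13} V.~Braverman and R.~Ostrovsky. Approximating large frequency moments with pick-and-drop sampling. In \emph{APPROX/RANDOM}, 2013.
\bibitem[BR94]{BR94} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.
\bibitem[CKS03]{CKS03} A.~Chakrabarti, S.~Khot, and X.~Sun. Near-optimal lower bounds on the multi-party communication complexity of set disjointness. In \emph{CCC}, 2003.
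\bibitem[CM05]{CM05} G.~Cormode and S.~Muthukrishnan. Space efficient mining of multigraph streams. In \emph{PODS}, 2005.
\bibitem[EV02]{EV02} C.~Estan and G.~Varghese. New directions in traffic measurement and accounting. In \emph{SIGCOMM}, 2002.
\bibitem[Gro09]{Gro09} A.~Gronemeier. Asymptotically optimal lower bounds on the NIH-multi-party information complexity of the AND-function and disjointness. In \emph{STACS}, 2009.
\bibitem[IW05]{IW05} P.~Indyk and D.~P. Woodruff. Optimal approximations of the frequency moments of data streams. In \emph{STOC}, 2005.
\bibitem[JW09]{JW09} T.~S. Jayram and D.~P. Woodruff. The data stream space complexity of cascaded norms. In \emph{FOCS}, 2009.
\bibitem[JWZ24]{JWZ24} R.~Jayaram, D.~P. Woodruff, and S.~Zhou. Streaming algorithms with few state changes. In \emph{PODS}, 2024. arXiv:2406.06821.
\bibitem[LT79]{LT79} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach Spaces II}. Springer, 1979.
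\bibitem[Mat95]{Mattila} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.
\bibitem[MPS14]{MPS14} A.~M. McDonald, M.~Pontil, and D.~Stamos. Spectral $k$-support norm regularization. In \emph{NIPS}, 2014.
\bibitem[Nel09]{Nelson} J.~Nelson. Open Problem 30: Universal sketching. \url{https://sublinear.info/30}, 2009.
\bibitem[SV94]{SV94} S.~C. Sahinalp and U.~Vishkin. Symmetry breaking for suffix tree construction. In \emph{STOC}, 1994.
\end{thebibliography}
}

\end{document}
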